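\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Bin}{\mathrm{Bin}}
\allowdisplaybreaks

\begin{document}

\title{Exact Capacity Results for Two-Level Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an $(N,T_1:K_1,T_2:K_2)$ two-level private information retrieval (PIR) system, the choice among $K_1$ sensitive messages is hidden from any $T_1$ of the $N$ servers, and the choice among all $K_2$ messages is hidden from any $T_2$ servers. Zhou, Tian, Sun and Plank gave capacity bounds that do not meet in general. We determine the capacity for $K_1=2$ and all values of the other parameters; in particular, the $(3,2:2,1:3)$ system has capacity $11/21$. For arbitrary $K_1$ we prove a stronger capacity upper bound and show that it is attained in two explicit regimes. We also prove an upper bound for all linear schemes and give a scheme that attains it under any of several conditions, one of which is $T_1\ge 2T_2$. This determines, for example, the linear capacity of every system with $T_2=1$. The unrestricted capacity for general $K_1\geq3$ remains open.
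\end{abstract}

\section{Introduction}

A PIR scheme lets a user fetch one of several replicated messages without disclosing which one. Sun and Jafar found the best possible download rate, first for non-colluding servers \cite{SJ1} and then for any $T$ colluding servers \cite{SJ2}. Their model treats all servers alike and all messages alike. Later work has removed this uniformity in several ways.
\begin{enumerate}
\item Colluding pattern: The colluding sets may form an arbitrary family. The capacity is then determined by a linear program \cite{YLK}.
\item Message size: The messages may have different lengths. The capacity is known without collusion \cite{VBU} and with collusion \cite{NAU}.
\item Privacy requirement: Different messages may need different protection. In \cite{NMU}, storage is described by a graph, and each non-colluding server has its own set of messages that must be hidden from it. In the two-level model of Zhou, Tian, Sun and Plank \cite{ZTSP}, storage is replicated and the collusion threshold depends on the set of messages.
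\end{enumerate}

This work concerns the two-level model, for which the bounds of \cite{ZTSP} are the best that we know of. That paper gives two schemes, called non-uniform successive cancellation (NS) and non-uniform block cancellation (NB), and a converse. It also shows that the converse is not always tight. Even for the small $(3,2:2,1:3)$ system, it locates the capacity only in the interval $[1/2,11/21]$.

We improve both directions. When a sensitive message is requested, the remaining messages of the lower privacy level can be confined to small secret subspaces. An answer symbol containing such a message then behaves as if there were $N-T_2$ servers, of which $T_1-T_2$ collude. Our scheme uses these symbols for the long sums of the layered code of \cite{SJ2}, and uses the other symbols for the short sums. On the converse side, we extend the submodularity argument that \cite{ZTSP} used for one example to all parameters. The result matches our scheme when there are two sensitive messages. With more sensitive messages it can leave a gap, which we close within the class of linear schemes by using minimal polynomial bases \cite{Forney}. Linear capacity has been studied before for coded storage \cite{SJ3}.

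\bigskip
\noindent\textbf{Notations: }We write $i:j$ for $\{i,\ldots,j\}$ and $a^+$ for $\max(a,0)$, and we set $0^0=1$. A binomial random variable is denoted by $\Bin(n,p)$. Entropies are measured in $q$-ary symbols.

\section{Problem Formulation}

We use the model of \cite{ZTSP}. Each of $N$ servers stores independent messages $W_1,\ldots,W_{K_2}$, uniform on $\Fb_q^L$. To retrieve $W_\theta$, the user sends random queries $Q^{[\theta]}_{1:N}$ that are independent of the messages. Server $n$ returns an answer $A_n^{[\theta]}$, which is a function of its query and the messages and has a length $\ell_n$ determined by the query. The user must recover $W_\theta$ without error. Privacy means that
\begin{align*}
Q_\Tc^{[\theta]}\text{ has the same distribution for all }\theta\in 1:K_1,&\quad\text{if }|\Tc|\le T_1,\\
Q_\Tc^{[\theta]}\text{ has the same distribution for all }\theta\in 1:K_2,&\quad\text{if }|\Tc|\le T_2,
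\end{align*}
where $1\le T_2\le T_1\le N$. The messages $W_{1:K_1}$ are called \emph{sensitive}, and the others \emph{ordinary}.

The mean answer length $\ell=\frac1N\sum_n\Eb[\ell_n]$ does not depend on $\theta$. The download cost is $D=N\ell/L$, and the capacity $C$ is the supremum of $1/D$. A scheme is \emph{linear} if the query to server $n$ determines matrices $G_{n,k}$ with $A_n=\sum_kG_{n,k}W_k$. The supremum of $1/D$ over linear schemes is $C_\lin$. Our constructions use a large field, which can always be an extension of the given one.

If $T_1=T_2$ or $K_1=K_2$, the problem is solved in \cite{SJ2}. We therefore assume $T_1>T_2$ and $K_2>K_1$, and abbreviate
\begin{gather*}
K=K_1,\qquad M=K_2-K_1,\qquad \Bc=K+1:K_2,\qquad t_i=T_i/N,\qquad \eta=1-t_2,\qquad \tau=t_2^M,\\
\beta=T_1-T_2,\qquad \gamma=N-T_1,\qquad N'=N-T_2=\beta+\gamma,\qquad \rho=\beta/N'.
\end{gather*}

\section{Main Result}

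Let $D_N^*(k,T)=\sum_{i=0}^{k-1}(T/N)^i$ be the optimal cost of $T$-private retrieval from $k$ messages \cite{SJ2}, and put $E=D_N^*(M,T_2)=(1-\tau)/\eta$. For $m\in1:K$ define
\[
\sigma_m=\sum_{i=0}^{m-1}\rho^i,\qquad
\Gamma_m=\frac{\sigma_m(mN+T_2E)}{mN'+T_2\sigma_m},\qquad
\underline D_m=D_N^*(K-m,T_1)+t_1^{K-m}\Gamma_m .
\]
For $m\in0:K$ define
\begin{gather*}
z_p^{(m)}=\frac{\gamma^{p-1}}{T_1^{\min(p,m)}\beta^{(p-m)^+}},\qquad
X_m=\sum_{p=1}^m\binom Kp z_p^{(m)},\qquad Y_m=\sum_{p=m+1}^K\binom Kp z_p^{(m)},\\
L_m=1+\gamma(X_m+Y_m),\qquad E_m=\frac{NY_m}{L_m},\qquad D_m=\frac{N(X_m+Y_m)}{L_m}.
\end{gather*}
As $m$ grows, $X_m$ does not decrease and $Y_m$ does not increase, so $E_m$ is nonincreasing. Also $E_K=0$ and $E_0\ge N/N'>E$. Let $m^\star\in1:K$ be the index with $E_{m^\star}\le E<E_{m^\star-1}$, and interpolate:
\[
D^\star=D_{m^\star}+\frac{E-E_{m^\star}}{E_{m^\star-1}-E_{m^\star}}\,(D_{m^\star-1}-D_{m^\star}).
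\]

\begin{theorem}\label{thm:main}
The $(N,T_1:K_1,T_2:K_2)$ two-level PIR system has the following properties.
\begin{enumerate}
\item For all parameters, $1/C\ge\max_{m\in1:K}\underline D_m$.
\item For all parameters, $1/C_\lin\ge D^\star$.
\item We have $1/C_\lin=D^\star$ if at least one of the following conditions holds:
\[
\text{(a) } K\le2;\qquad \text{(b) } t_1-t_2\ge t_2^M;\qquad \text{(c) } (K-1)t_2^{M+1}\le1-t_2;\qquad \text{(d) } m^\star=K.
\]
\item If $m^\star=1$ then $D^\star=\underline D_K$, and if $m^\star=K$ then $D^\star=\underline D_1$. In these two cases, any of (a)--(d) gives $C=C_\lin=1/D^\star$.
\end{enumerate}
\end{theorem}

Parts 1 and 2 are proved in Section~\ref{sec:upper}, and parts 3 and 4 in Section~\ref{sec:scheme}. For $K=2$ we always have $m^\star\in\{1,K\}$, which gives a complete answer.

\begin{corollary}
For $K_1=2$, every $K_2\geq3$ and every $N\ge T_1>T_2\geq1$,
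\[
\frac1C=\max\left\{1+\frac{T_1}{N}+\frac{T_1T_2}{N^2}E,\ \
\frac{(N+T_1-2T_2)(2N+T_2E)}{2(N-T_2)^2+T_2(N+T_1-2T_2)}\right\}.
\]
\end{corollary}

We add three comments.
\begin{enumerate}
\item The general upper bound of \cite[Theorem 1]{ZTSP} is $1/\underline D_1$. The special bound $11/21$ of \cite[Proposition 1]{ZTSP} is $1/\underline D_2$ for that system. Table~\ref{tbl:compare} compares the results. Its first three rows are examples from \cite{ZTSP}.
\item Condition (b) holds whenever $T_1\ge2T_2$, and hence whenever $T_2=1$. It also holds for any fixed $N,T_1,T_2$ once there are enough ordinary messages, whatever the value of $K_1$.
\item For fixed $N,T_1,T_2,M$, conditions (a)--(d) can all fail only if $K$ exceeds the threshold in (c). For large $K$, part 2 still gives the leading term. The NS scheme is linear and has cost $D_\NS=D_N^*(K,T_1)+t_1^KE$ \cite{ZTSP}. The gap $D_\NS-\underline D_1$ is a positive constant times $t_1^K$, whereas the following holds.
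\end{enumerate}

\begin{prop}\label{prop:large}
Fix $N>T_1>T_2$ and $M$. As $K\to\infty$, we have $1/C_\lin=D_\NS-o(t_1^K)$.
\end{prop}
The proof is in the appendix.

\begin{table}[t]
\centering
\caption{Earlier bounds and new results}\label{tbl:compare}
\begin{tabular}{|c|c|c|}\hline
System & Bounds in \cite{ZTSP} & Theorem \ref{thm:main}\\\hline
$(3,2:2,1:3)$ & $1/2\le C\le 11/21$ & $C=11/21$\\
$(4,2:2,1:4)$ & $16/29\le C\le 32/53$ & $C=22/37$\\
$(6,3:2,1:4)$ & $36/61\le C\le 72/115$ & $C=342/553$\\
$(3,2:3,1:4)$ & $27/65\le C\le 27/61$ & $C_\lin=47/107\le C\le 11/25$\\\hline
\end{tabular}
\end{table}

\section{A Gentle Start}

We illustrate the idea on the $(3,2:2,1:3)$ system; the proofs do not depend on this section. Let $L=33$, and let $a,b,c$ stand for linear forms in $W_1,W_2,W_3$. Each server returns $21$ symbols of the following shapes, so the rate is $33/63=11/21$.
\begin{center}
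\begin{tabular}{|c|c|c|c|c|c|}\hline
Shape & $a$ & $b$ & $a+c$ & $b+c$ & $a+b+c$\\\hline
Number per server & 5 & 5 & 2 & 2 & 7\\\hline
\end{tabular}
\end{center}

\noindent\textbf{Retrieving $W_1$:} The $c$-parts in the last three columns are drawn, at all servers, from secret spaces of dimensions $2$, $2$ and $7$. One server cannot detect this. Two servers can, but they would see the same thing if $W_2$ were requested. Servers 1 and 2 supply $10$ clean symbols of $W_1$. Eliminating $c$ from their other symbols gives $2$ more clean symbols and $7$ sums $a+b$. Server 3 has exactly $7$ symbols without $a$, and these can deliver the $b$-parts of those sums. Its other $14$ symbols can deliver new symbols of $W_1$. The total is $10+2+7+14=33$.

\vspace{0.2cm}
\noindent\textbf{Retrieving $W_3$:} The $33$ symbols containing $c$ carry independent forms in $W_3$, and the same interference is used at all servers. This interference consists of $9$ forms in $W_1$ and $9$ forms in $W_2$. Servers 2 and 3 together have $10$ symbols of shape $a$ and $10$ of shape $b$, which is enough to deliver it.

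\vspace{0.2cm}
\noindent\textit{Remark:} In the first retrieval, server 3 plays a special role, so this description is not yet private. The general scheme generates the interference of $T_1$ virtual servers and lets every real server draw at random from its span. The special assignment then serves only to show that the random one is decodable.

\section{Capacity Upper Bounds}\label{sec:upper}

We often use Han's inequality \cite{Han} in the following form: the average of a submodular function over the sets of size $n$ is concave in $n$.

\subsection{Arbitrary schemes}

For $\Tc\subseteq1:N$ and $U\subseteq1:K_2$, let
$h^\theta(\Tc,U)=H(A_\Tc^{[\theta]}\mid Q_{1:N}^{[\theta]},W_{(1:K_2)\setminus U})$.
This function is nondecreasing and submodular in $\Tc$. It is also submodular in $U$, because the messages are independent. It depends on $\theta$ only through the distribution of $Q_\Tc^{[\theta]}$. Correctness gives
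\begin{equation}\label{eq:correct}
h^\theta(1:N,U)=L+h^\theta(1:N,U\setminus\{\theta\}),\qquad\theta\in U .
\end{equation}

Define $f_i$ and $g_i$ as follows. Average $h^1(\Tc,P\cup\Bc)$ over all $P\subseteq1:K$ of size $i$ and all $\Tc$ of a given size. Call the result $T_2f_i$ when $|\Tc|=T_2$, and $T_2f_i+\beta g_i$ when $|\Tc|=T_1$. Han's inequality shows that $0\le g_i\le f_i\le\ell$ and that $f_i$ is concave in $i$.

Apply \eqref{eq:correct} with $U=P\cup\Bc$ and average over $P$ and $\theta\in P$. By concavity in $|\Tc|$ and $T_1$-privacy, the left side is at most $T_2f_i+\beta g_i+\gamma g_i$. The right side can only decrease when we restrict it to $T_1$ servers. Hence
\begin{equation}\label{eq:step}
T_2f_i+N'g_i\ge L+T_2f_{i-1}+\beta g_{i-1},\qquad i\in1:K .
\end{equation}
Similarly, let $\bar h(U)$ be the average of $h^1(\Tc,U)$ over $|\Tc|=T_2$. For $\theta\in U\subseteq\Bc$, equation \eqref{eq:correct} and $T_2$-privacy give $\bar h(U)/t_2\ge L+\bar h(U\setminus\{\theta\})$. Iterating as in \cite{SJ2} yields $T_2f_0=\bar h(\Bc)\ge t_2EL$, that is,
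\begin{equation}\label{eq:f0}
Nf_0\ge EL .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
Fix $m$. Multiply \eqref{eq:step} by $\rho^{m-i}$ and sum over $i\in1:m$. Since $\beta=\rho N'$, the $g$-terms telescope, and
\[
N'g_m\ge\sigma_mL-T_2\sum_{i=1}^m\rho^{m-i}(f_i-f_{i-1})\ge\sigma_mL-\frac{T_2\sigma_m}{m}(f_m-f_0).
\]
The last step is Chebyshev's sum inequality: the weights are nondecreasing in $i$ and the increments are nonincreasing. Put $u_i=(T_2f_i+\beta g_i)/T_1$, so that $g_i\le u_i\le f_i$. Since $\sigma_m/m\le1\le N'/\beta$ and $g_m\le f_m$,
\[
\Big(\frac{T_2\sigma_m}{m}+N'\Big)u_m\ge\frac{T_2\sigma_m}{m}f_m+N'g_m\ge\sigma_mL+\frac{T_2\sigma_m}{m}f_0 .
\]
With \eqref{eq:f0} this gives $Nu_m\ge\Gamma_mL$. For $i>m$, inequality \eqref{eq:step} gives $Nu_i\ge L+t_1Nu_{i-1}$. Therefore $N\ell\ge Nu_K\ge\underline D_mL$.
\end{proof}

\subsection{Linear schemes}

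We first record the identities that describe $D^\star$. For a given $m$, put $x_p=z_p^{(m)}$, $y_p=0$ for $p\le m$, and $x_p=0$, $y_p=z_p^{(m)}$ for $p>m$. These numbers satisfy
\begin{equation}\label{eq:balance}
T_1x_{p+1}+\beta y_{p+1}=\gamma(x_p+y_p),\qquad p\in1:K-1,
\end{equation}
and $T_1x_1+\beta y_1=1$. From now on, $(x_p,y_p)$ denotes a nonnegative rational combination of the solutions for $m^\star-1$ and $m^\star$. Write
\[
X=\sum_p\binom Kpx_p,\qquad Y=\sum_p\binom Kpy_p,\qquad L_0=T_1x_1+\beta y_1+\gamma(X+Y).
\]
By the definition of $D^\star$, we can choose the combination so that
\begin{equation}\label{eq:design}
NY=EL_0,\qquad N(X+Y)=D^\star L_0 .
\end{equation}
Equation \eqref{eq:balance} still holds. Moreover $x_p=0$ for $p>m^\star$, and $y_p=0$ for $p<m^\star$.

An arbitrary linear scheme need not split into sums with definite numbers of terms. We use polynomial degree as a substitute for the number of terms. For a submodule $\Mc\subseteq\Fb[s]^n$, let $\Mc_{<j}$ be its space of vectors of degree less than $j$, and let $\nu_j(\Mc)=\dim\Mc_{<j}-\dim\Mc_{<j-1}$.

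\begin{lemma}\label{lem:poly}
Let $\Mc\subseteq\Fb[s]^n$ be a submodule.
\begin{enumerate}
\item $\Mc$ has a basis $(b_i)$, of degrees $p_i$, such that the vectors $s^ab_i$ with $a+p_i<j$ form an $\Fb$-basis of $\Mc_{<j}$ for every $j$. Thus $\nu_j(\Mc)=|\{i:p_i<j\}|$. We call the $p_i$ the degrees of $\Mc$.
\item Let $\Mc'$ consist of the vectors of $\Mc$ that vanish on a given set of coordinates, and let $p_i'$ be its degrees. Then $\sum_{p_i'\le\lambda}p_i'\le\sum_{p_i\le\lambda}p_i$ for every $\lambda$.
\item Let $v_1,\ldots,v_r\in\Fb[s]^n$ be independent over $\Fb(s)$, and let $s_1,\ldots,s_K\in\Fb$ be distinct. Then $\sum_k\big(r-\operatorname{rank}\{v_i(s_k)\}_i\big)\le\sum_i\deg v_i$.
\end{enumerate}
\end{lemma}
These facts are known; see \cite{Forney} for part 1 and \cite{ZLS} for the degree bound behind part 2. The appendix contains a short proof. We also need a system of weights.

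\begin{lemma}\label{lem:weights}
Let $m=m^\star$. There are $c>0$ and $1=\phi_1\ge\cdots\ge\phi_K>0$ with the following property. Put $r_p=\phi_{p+1}/(p+1)$ for $p\in0:K-1$, put $r_K=0$, and let $\psi_p=\gamma(K-p)r_p$. Then
\begin{equation}\label{eq:dual}
\beta\phi_p-\psi_p=c\quad(m\le p\le K),\qquad T_1\phi_p-\psi_p=c+T_2\phi_m\quad(1\le p\le m),
\end{equation}
and
\begin{equation}\label{eq:value}
(K\gamma+c+T_2\phi_m)D^\star=KN+T_2\phi_mE .
\end{equation}
\end{lemma}
\begin{proof}
The two equations in \eqref{eq:dual} agree at $p=m$. Starting from $\psi_K=0$, they define $\phi_K,\ldots,\phi_1$ as positive multiples of $c$. Choose $c$ so that $\phi_1=1$. We have $\psi_{K-1}\ge\psi_K$, and $\phi_{p+1}\ge\phi_{p+2}$ implies $\psi_p\ge\psi_{p+1}$. Consecutive indices obey a common equation in \eqref{eq:dual}, so $\psi_p\ge\psi_{p+1}$ implies $\phi_p\ge\phi_{p+1}$. Monotonicity follows by downward induction. Finally, \eqref{eq:dual} gives
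\[
(c+T_2\phi_m)X+cY=\sum_{p=1}^K\binom Kp\big[\phi_p(T_1x_p+\beta y_p)-\psi_p(x_p+y_p)\big].
\]
By \eqref{eq:balance}, the sum telescopes to $K(T_1x_1+\beta y_1)=KL_0-K\gamma(X+Y)$. Now \eqref{eq:design} gives \eqref{eq:value}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Extending the field does not change ranks, so we may choose distinct $s_1,\ldots,s_K\in\Fb$. Fix a realization of the queries, and let $G_k$ be the matrices $G_{n,k}$ stacked over $n$. Let $\Rc_\Tc$ be the space of row vectors $v$ that are supported on the answer positions of $\Tc$ and satisfy $vG_k=0$ for all $k\in\Bc$. For $\theta\in1:K$ define
\begin{align*}
\Mc_\Tc&=\{v\in\Rc_\Tc[s]: v(s_k)G_k=0\text{ for all }k\in1:K\},\\
\Mc_\Tc^\theta&=\{v\in\Rc_\Tc[s]: v(s_k)G_k=0\text{ for all }k\in(1:K)\setminus\{\theta\}\},\\
\Zc^\theta_{\Tc,j}&=\{v(s_\theta):v\in(\Mc_\Tc)_{<j}\}.
\end{align*}
These objects depend only on the queries to $\Tc$. Both modules contain $\prod_k(s-s_k)\Rc_\Tc$. Hence both have rank $\dim\Rc_\Tc$ and degrees at most $K$.

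The kernel of evaluation at $s_\theta$ on $(\Mc_\Tc)_{<j}$ is $(s-s_\theta)(\Mc^\theta_\Tc)_{<j-1}$. Counting dimensions, we obtain
\begin{equation}\label{eq:identity}
\dim(\Mc_\Tc^\theta)_{<j}-\dim(\Mc_\Tc)_{<j}
=\nu_j(\Mc_\Tc^\theta)-\dim\Zc^\theta_{\Tc,j}
=\nu_{j+1}(\Mc_\Tc)-\dim\Zc^\theta_{\Tc,j+1}.
\end{equation}

\noindent\textbf{Step 1: correctness.} Suppose the queries retrieve $W_\theta$. For $j\ge1$, the map $v\mapsto v(s_\theta)G_\theta$ on $(\Mc^\theta_{1:N})_{<j}$ has kernel $(\Mc_{1:N})_{<j}$. It is onto $\Fb^L$, because the decoding vectors are constant elements of $\Mc_{1:N}^\theta$. So \eqref{eq:identity} equals $L$ when $\Tc=1:N$. Put $w_j=r_{j-1}-r_j\ge0$ for $j\in1:K$. These weights sum to one, and therefore
\begin{equation}\label{eq:global}
L=\sum_jw_j\big[\nu_j(\Mc^\theta_{1:N})-\dim\Zc^\theta_{1:N,j}\big].
\end{equation}

\noindent\textbf{Step 2: restriction to $T_1$ servers.} For a module with degrees $p_i\le K$ we have $\sum_jw_j\nu_j=\sum_ir_{p_i}$. Since $0\le r_p\le1/(p+1)$, we have
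$(1-r_p)/p\ge1/(p+1)\ge(1-r_{p+1})/(p+1)$ for $1\le p<K$. Thus there are $a_\lambda\ge0$ with $1-r_p=p\sum_{\lambda=p}^Ka_\lambda$ for $p\in1:K$, while $1-r_0=0$. By part 2 of Lemma~\ref{lem:poly}, the sum $\sum_i(1-r_{p_i})$ is at least as large for $\Mc_{1:N}^\theta$ as for $\Mc_\Tc^\theta$. The two ranks differ by at most $\sum_{n\notin\Tc}\ell_n$. Hence
\begin{equation}\label{eq:mono}
\sum_jw_j\nu_j(\Mc^\theta_{1:N})\le\sum_jw_j\nu_j(\Mc^\theta_\Tc)+\sum_{n\notin\Tc}\ell_n .
\end{equation}

Now choose $\Sc\subset\Tc$ uniformly with $|\Sc|=T_2$ and $|\Tc|=T_1$. Let $\pi$ be the projection onto the positions of $\Tc\setminus\Sc$. The dimension $d(\Tc)$ of the part of $\Zc^\theta_{1:N,j}$ supported on $\Tc$ is supermodular in $\Tc$. Its averages are therefore convex, which gives
$d(1:N)\ge\Eb\,d(\Tc)+\frac\gamma\beta\Eb[d(\Tc)-d(\Sc)]$.
The part supported on $\Tc$ contains $\Zc^\theta_{\Tc,j}$, and its image under $\pi$ has dimension $d(\Tc)-d(\Sc)$. Thus
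\begin{equation}\label{eq:han}
\dim\Zc^\theta_{1:N,j}\ge\Eb\Big[\dim\Zc^\theta_{\Tc,j}+\frac\gamma\beta\dim\pi\Zc^\theta_{\Tc,j}\Big].
\end{equation}
Combine \eqref{eq:identity}--\eqref{eq:han} and average over the queries as well:
\begin{equation}\label{eq:local}
L\le\gamma\ell+\sum_jw_j\,\Eb\Big[\nu_{j+1}(\Mc_\Tc)-\dim\Zc^\theta_{\Tc,j+1}-\frac\gamma\beta\dim\pi\Zc^\theta_{\Tc,j}\Big].
\end{equation}
The bracket depends only on the queries to $\Tc$. By $T_1$-privacy, we may take the expectation under the queries for $W_1$, whatever $\theta\in1:K$ is.

\vspace{0.1cm}
\noindent\textbf{Step 3: summation over $\theta$.} Take a basis $(b_i)$ of $\Mc_\Tc$ as in Lemma~\ref{lem:poly}, ordered by nondecreasing degree. Call $b_i$ \emph{visible} if $\pi b_i$ is not in the $\Fb(s)$-span of the earlier $\pi b_{i'}$. Among the basis vectors of degree $p$, let $\beta\zeta_p$ be the expected number of visible ones and $T_2\xi_p$ the expected number of the others.

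The space $\Zc^\theta_{\Tc,j}$ is spanned by the $b_i(s_\theta)$ with $p_i<j$. Apply part 3 of Lemma~\ref{lem:poly} first to the $b_i$ with $p_i\le j$, and then to the visible $\pi b_i$ with $p_i<j$. This gives
\[
\sum_\theta\Eb\big[\nu_{j+1}(\Mc_\Tc)-\dim\Zc^\theta_{\Tc,j+1}\big]\le\sum_{p\le j}p(T_2\xi_p+\beta\zeta_p),\qquad
\sum_\theta\Eb\dim\pi\Zc^\theta_{\Tc,j}\ge\beta\sum_{p<j}(K-p)\zeta_p .
\]
Sum \eqref{eq:local} over $\theta$ and set $\phi_0=0$. Then
\begin{equation}\label{eq:lp}
KL\le K\gamma\ell+\sum_{p=0}^K\big[T_2\phi_p\xi_p+(\beta\phi_p-\psi_p)\zeta_p\big].
\end{equation}
We claim that
\begin{equation}\label{eq:constraints}
\sum_p\zeta_p\le\ell,\qquad \sum_p\xi_p=\ell-f_0,\qquad \sum_{p\le j}\xi_p\le\sum_{p\le j}\zeta_p\quad(j\in0:K).
\end{equation}
The first relation holds because the visible vectors are at most as many as the positions of $\Tc\setminus\Sc$. For the second, the number of other vectors is $\dim\Rc_\Tc-\dim\pi\Rc_\Tc=\dim\Rc_\Sc$. This is the answer length of $\Sc$ minus the rank of the ordinary messages in those answers, so its mean is $T_2(\ell-f_0)$. For the third, consider the $\Fb(s)$-span of the $b_i$ with $p_i\le j$. By Han's inequality, its projection to $\beta$ random servers of $\Tc$ keeps on average at least a fraction $\beta/T_1$ of its dimension. That is, $T_1\sum_{p\le j}\zeta_p\ge\sum_{p\le j}(T_2\xi_p+\beta\zeta_p)$, as claimed.

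Finally, let $m=m^\star$, let $\epsilon_p=(\phi_p-\phi_m)^+$ for $p\ge1$, and let $\epsilon_0=\epsilon_1$. For every $p\in0:K$,
\[
\phi_p\le\phi_m+\epsilon_p,\qquad \beta\phi_p-\psi_p\le c-T_2\epsilon_p .
\]
For $p\ge1$ the second relation is an equality by \eqref{eq:dual}. For $p=0$ it follows from $\psi_0\ge\psi_1$. The sequence $\epsilon_p$ is nonnegative and nonincreasing, so \eqref{eq:constraints} and summation by parts give $\sum_p\epsilon_p(\xi_p-\zeta_p)\le0$. Hence \eqref{eq:lp} yields
\[
KL\le K\gamma\ell+T_2\phi_m(\ell-f_0)+c\ell .
\]
By \eqref{eq:f0} and \eqref{eq:value}, this implies $D\ge D^\star$.
\end{proof}

\section{The Masked Resampling Scheme}\label{sec:scheme}

\subsection{Specifying the block parameters}

Scale the numbers $(x_p,y_p)$ of \eqref{eq:design} so that all the counts below are integers. Put
\[
\bar x=\sum_p\binom{K-1}{p-1}x_p,\qquad\bar y=\sum_p\binom{K-1}{p-1}y_p .
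\]
Summing \eqref{eq:balance} with weights $\binom{K-1}{p}$ gives the first identity below. The second then follows from \eqref{eq:design}.
\begin{equation}\label{eq:L0}
L_0=N\bar x+N'\bar y,\qquad (1-\tau)\bar x=\tau\eta\bar y+\eta(Y-\bar y).
\end{equation}

An answer symbol is called a \emph{row}. In one \emph{block}, each server has a \emph{group} of rows for every nonempty $P\subseteq1:K$. The group consists of $x_{|P|}$ \emph{plain} rows and $y_{|P|}$ \emph{masked} rows. Each row has a \emph{support} $R\subseteq P$, the set of sensitive messages that it may contain. Plain rows have $R=P$. For masked rows we use one of two layouts. We call $P=1:K$ the top group.
\begin{itemize}
\item \textit{Layout I} is used under (b), (c) or (d). Outside the top group, $R=P$. In the top group, $y_K\eta^{|R|}t_2^{K-|R|}$ masked rows have support $R$, for each $R\subseteq1:K$. Put $e=t_2y_K$.
\item \textit{Layout II} is used in the remaining case, in which $K=2$ and $m^\star=1$. Put $e=t_2\bar y$. For each $k\in\{1,2\}$, exactly $e$ of the $\bar y$ masked rows in the groups $\{k\}$ and $\{1,2\}$ omit $k$. If $e\ge y_2$, these are all the top rows and $e-y_2$ rows of group $\{k\}$. If $e<y_2$, they are all top rows, and the two sets of size $e$ are chosen to be disjoint when $2e\le y_2$ and to cover the top group when $2e>y_2$.
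\end{itemize}
In both layouts, a given sensitive message lies in the supports of $\bar x$ plain rows and $\bar y-e$ masked rows. The conditions of Theorem~\ref{thm:main} enter through the next lemma.

\begin{lemma}\label{lem:count}
Under any of (a)--(d), we have $\tau(\bar y-e)\le(1-\tau)\bar x$.
\end{lemma}
\begin{proof}
Put $v=Y-\bar y=\sum_p\binom{K-1}{p}y_p\geq0$. For Layout II the claim is immediate from \eqref{eq:L0}. For Layout I it is equivalent, by \eqref{eq:L0}, to
\begin{equation}\label{eq:star}
\tau t_2(\bar y-y_K)\le\eta v .
\end{equation}
Under (d), which includes $K=1$, the left side is zero. Under (c), use $\binom{K-1}{p-1}\le(K-1)\binom{K-1}{p}$ for $p<K$.

Suppose that (b) holds and $K\ge2$. Sum \eqref{eq:balance} with $p=|P|$ over the sets $P$ that contain $2$ but not $1$. The right side is at most $\gamma(\bar x+v)$. The left side is at least $\beta\sum_{P\supseteq\{1,2\}}y_{|P|}\ge\beta(\bar y-v)$. Hence $\beta\bar y\le\gamma\bar x+N'v$. Eliminating $\bar x$ by \eqref{eq:L0} gives
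\[
\big[(1-\tau)\beta-\gamma\tau\eta\big]\bar y\le\big[\gamma+(1-\tau)N\big]\eta v .
\]
The left bracket is at least $\tau t_2$ times the right bracket exactly when $\beta\ge\tau(N-\tau T_2)$. This follows from (b), and it implies \eqref{eq:star}.
\end{proof}

For each nonempty $\Omega\subseteq\Bc$, take $n_\Omega=(N')^{|\Omega|}T_2^{M-|\Omega|}$ blocks of \emph{type} $\Omega$. There are $N^M-T_2^M$ blocks in all, and we set $L=(N^M-T_2^M)L_0$. Let $V_S$ be the space of linear forms in the messages $W_S$. A plain row will be a form in $V_R$. A masked row in a block of type $\Omega$ will be a form in $V_{R\cup\Omega}$. The \emph{reference distribution} makes all rows independent and uniform in these spaces.

We first achieve correctness and privacy up to an error $O(1/q)$, with all block sizes fixed, and then remove the error. We repeatedly use the Schwartz--Zippel bound \cite{Schwartz}: if vectors chosen from given subspaces can have rank $r$, then independent uniform choices have rank at least $r$ with probability at least $1-r/q$.

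\subsection{Retrieving a sensitive message}

\noindent\textbf{Encoding:} Let $\theta\in1:K$. The blocks are generated independently. In a block of type $\Omega$, introduce formal spaces $\Cc_P$ of dimension $T_2y_{|P|}$, and put $\Cc_{\le P}=\bigoplus_{P'\subseteq P}\Cc_{P'}$. The \emph{interference space} of a row with group $P$ and support $R$ is $V_{R\setminus\{\theta\}}$ if the row is plain, and $V_{R\setminus\{\theta\}}\oplus\Cc_{\le P}$ if it is masked.
\begin{enumerate}
\item \textit{Virtual servers:} For each of $T_1$ virtual servers, draw every row independently and uniformly from its interference space. Let $\Jc$ be the span of all these rows.
\item \textit{Resampling:} For each of the $N$ real servers, draw every row independently and uniformly from the intersection of its interference space with $\Jc$.
\item \textit{Desired symbols:} Add an independent uniform element of $V_{\{\theta\}}$ to each real row with $\theta\in R$.
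\item \textit{Masks:} Draw one uniform linear map $\bigoplus_P\Cc_P\to V_\Omega$, and substitute it in all real rows of the block.
\end{enumerate}

\noindent\textbf{Privacy:} Condition on $\Jc$. The rows of any $T_1$ real servers after step 2 are uniform on a product of subspaces. The virtual rows are uniform on the subset of this product consisting of the tuples that span $\Jc$. That subset is nonempty, so it has density $1-O(1/q)$. Thus any $T_1$ real servers are within $O(1/q)$, in total variation, of having the distribution of the virtual servers. After step 3 their rows are therefore nearly independent and uniform in $V_R$ or $V_R\oplus\Cc_{\le P}$. This distribution and step 4 do not depend on $\theta$.

On $T_2$ servers, the coefficients of the masked rows in $\bigoplus_P\Cc_P$ form a square block-triangular matrix. Its diagonal blocks are nearly uniform, so it is invertible with probability $1-O(1/q)$. When it is invertible, step 4 makes the masks independent and uniform in $V_\Omega$. Hence any $T_2$ servers see the reference distribution, up to $O(1/q)$.

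\vspace{0.2cm}
\noindent\textbf{Decoding and correctness:} Call a real row \emph{free} if $\theta\notin R$. Let $\Fc\subseteq\Jc$ be the span of the free rows after step 2.

\begin{lemma}\label{lem:decode}
With probability $1-O(1/q)$, we have $\dim(\Jc/\Fc)\le T_2\bar y-Ne$.
\end{lemma}
\begin{proof}
It suffices to exhibit one admissible choice of free rows with this property, for all but an $O(1/q)$ fraction of the virtual rows. Call the masked rows of the first $T_2$ virtual servers \emph{pivots}. With probability $1-O(1/q)$, the $\Cc_P$-components of the pivots in group $P$ form a basis of $\Cc_P$ for every $P$. Let $\Pi$ be the projection onto $\bigoplus_{P\ni\theta}\Cc_P$, a space of dimension $T_2\bar y$. By triangularity, $\Pi$ maps the pivots of the groups containing $\theta$ to a basis of this space.

Let the free rows of the first $T_1$ real servers copy the corresponding virtual rows. We now choose the free rows of the last $\gamma$ servers.

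\textit{Groups not containing $\theta$.} Consider a virtual row in a group $P\ni\theta$ that is not a pivot, and put $P^-=P\setminus\{\theta\}$. Subtract pivots of groups $P'$ with $\theta\in P'\subseteq P$ to clear its $\Pi$-component. The result lies in $V_{P^-}\oplus\Cc_{\le P^-}$, and it is zero if $P^-$ is empty. Subtracting pivots of groups contained in $P^-$ reduces it further to an element of $V_{P^-}$.

For $|P|\ge2$, group $P$ has $T_1x_{|P|}+\beta y_{|P|}$ such rows. By \eqref{eq:balance}, this is the number of rows in group $P^-$ on the last $\gamma$ servers. Place one reduced vector in each of those rows. A row of support $P^-$ accepts the fully reduced vector. Smaller supports occur only in Layout II with $e>y_2$. In that case the virtual rows of groups containing $\theta$ have no $V_{P^-}$-component. The first reduction then already lies in $\Cc_{P^-}$, and we use it instead.

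The free rows of groups not containing $\theta$ lie in $\ker\Pi$. Together with the pivots of groups containing $\theta$, they now span $\Jc$. So they span $\Jc\cap\ker\Pi$, and
\[
\dim(\Jc/\Fc)=T_2\bar y-\dim\Pi\Fc .
\]

\textit{Groups containing $\theta$.} These have $Ne$ free rows, of which $\gamma e$ remain to be chosen. We let them copy distinct masked virtual rows whose supports contain $\theta$. Note that $T_1\eta\ge\gamma t_2$.

In Layout I, a top row of support $R$ copies a virtual top row of support $R\cup\{\theta\}$. There are enough of these, since $T_1\eta\ge\gamma t_2$. The $Ne=T_2y_K$ free rows are now distinct virtual top rows. Their $\Cc_{1:K}$-components are linearly independent with probability $1-O(1/q)$.

In Layout II we have $Ne=T_2\bar y$. If $e\ge y_2$, copy virtual rows of group $\{\theta\}$ and support $\{\theta\}$. There are $T_1\eta\bar y\ge\gamma e$ of these. If $e<y_2$, copy from a pool consisting of $T_2y_1$ masked virtual rows of group $\{\theta\}$ and the $T_1(y_2-e)$ virtual top rows containing $\theta$. The pool has at least $T_2\bar y-T_1e=\gamma e$ members. Any assignment from it is admissible. Indeed, when $2e\le y_2$ every row to be filled contains the other sensitive message, and when $2e>y_2$ no row of the pool does.

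In both cases of Layout II, at most $T_2y_1$ of the $T_2\bar y$ copied rows come from group $\{\theta\}$. (For $e\geq y_2$ this holds because all $T_1y_2$ virtual top rows are among them.) The $\Pi$-images of these rows are uniform in $\Cc_{\{\theta\}}$, and those of the other copied rows are uniform in $\Cc_{\{\theta\}}\oplus\Cc_{\{1,2\}}$. So all the images are linearly independent with probability $1-O(1/q)$.

Thus $\dim\Pi\Fc=Ne$ for the exhibited choice, in either layout.
\end{proof}

The block has $N(\bar x+\bar y-e)$ real rows that are not free. By Lemma~\ref{lem:decode} and \eqref{eq:L0}, at least $N\bar x+N'\bar y=L_0$ independent linear combinations of them have their interference in $\Fc$. The user cancels this interference with the answers to the free rows. The combinations are determined before step 3, so they yield the values of $L_0$ independent uniform forms in $W_\theta$. All blocks together yield $L$ such forms, which determine $W_\theta$ with probability $1-O(1/q)$.

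\subsection{Retrieving an ordinary message}

\noindent\textbf{Encoding:} Let $\theta\in\Bc$, and let $(\lambda_{n,i})$ be the $N\times T_2$ generator matrix of a systematic MDS code. Consider a row position whose forms lie in $V_S$. Draw \emph{seeds} $u_1,\ldots,u_{T_2}$ independently and uniformly from $V_{S\setminus\{\theta\}}$, and send server $n$ the form
\[
\sum_i\lambda_{n,i}u_i+o_n .
\]
If $\theta\in S$, the offsets $o_n$ are independent and uniform in $V_{\{\theta\}}$. If $\theta\notin S$, then $o_n=0$ for $n\le T_2$. The other $N'$ offsets of such a position are called \emph{slots}. Each slot is filled with an element of $V_S$ that is a function of the seeds of the positions containing $\theta$, as specified below.

\vspace{0.2cm}
\noindent\textbf{Privacy:} By the MDS property, the rows containing $\theta$ are independent and uniform on any $T_2$ servers. Conditioned on their seeds and offsets, so are the other rows. Any $T_2$ servers therefore see exactly the reference distribution.

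\vspace{0.2cm}
\noindent\textbf{Decoding and correctness:} The user learns the value of every slot. We fill the slots so that they determine the values of all seeds of positions containing $\theta$. If $\theta\in\Omega$ and $|\Omega|\ge2$, then $T_2n_\Omega=N'n_{\Omega\setminus\{\theta\}}$. So the seeds of a masked position in the blocks of type $\Omega$ fit exactly into the slots of the same position in the blocks of type $\Omega\setminus\{\theta\}$.

The seeds from blocks of type $\{\theta\}$ remain. They lie in the spaces $V_R$, and we deliver them through the slots of all plain rows. Each masked position of the block layout contributes $N'T_2^M$ such seeds, and each plain position contributes $N'(N^M-T_2^M)$ slots. These numbers are in the ratio $\tau:(1-\tau)$.

\begin{lemma}\label{lem:match}
For each $k\in1:K$, the remaining seeds whose supports $R$ contain $k$ can be matched to distinct plain slots whose supports $P$ satisfy $k\in P\subseteq R$.
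\end{lemma}
\begin{proof}
In Layout II all plain supports are singletons, and Lemma~\ref{lem:count} suffices. Consider Layout I. Let $a_j$ and $b_j$ be the numbers of masked and plain positions in a block whose supports contain $k$ and have size at most $j$. We claim that $\tau a_j\le(1-\tau)b_j$ for all $j$.

For $j\ge m^\star$, we have $b_j=\bar x$ and $a_j\le\bar y-e$, so Lemma~\ref{lem:count} applies. For $j<m^\star$, only the top group contributes to $a_j$. Moreover $x_p\le x_1(\gamma/T_1)^{p-1}$, with equality for $p<m^\star$. Hence
\[
a_j=\eta y_K\Pr[\Bin(K-1,\eta)<j],\qquad b_j\ge\bar x\Pr[\Bin(K-1,1-t_1)<j].
\]
Since $1-t_1\le\eta$ and $\eta y_K\le\bar y-e$, the claim again follows from Lemma~\ref{lem:count}.

The claim lets us assign the seeds of each support size to slots of equal or smaller support size, without exceeding the totals. Spread each such assignment uniformly over the pairs $k\in P\subseteq R$ of those sizes. By symmetry this is a fractional matching, and Hall's theorem gives an integral one.
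\end{proof}

Let $\Phi$ be a matrix with a row for each remaining seed and a column for each plain slot, whose entry is zero unless $P\subseteq R$. Let $\Phi_k$ be its submatrix on the seeds and slots whose supports contain $k$. By Lemma~\ref{lem:match}, for large $q$ we can choose $\Phi$ so that every $\Phi_k$ has a right inverse $\Phi_k^+$. Let $u^{(k)}$ list the $V_{\{k\}}$-components of the seeds containing $k$. Give the slots containing $k$ the $V_{\{k\}}$-components $\Phi_k^+u^{(k)}$. A column containing $k$ is zero in every row not containing $k$. Therefore $\Phi$ maps the list of plain slots to the list of remaining seeds.

The user can now cancel all interference in the rows containing $\theta$. By \eqref{eq:design}, the number of these rows is
$NY\sum_{\Omega\ni\theta}n_\Omega=EL_0N'N^{M-1}=L$.
Their offsets determine $W_\theta$ with probability $1-O(1/q)$.

\subsection{Exact privacy and performance}

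The next lemma is proved in the appendix. It is in the spirit of the correction of nearly $k$-wise independent or indistinguishable distributions in \cite{AGM,BW}. Here the correction must also preserve decodability. Let $\bot$ be the linear query that requests all the messages.

\begin{lemma}\label{lem:exact}
For $\theta\in1:K_2$, let $\mu_\theta$ be a distribution on tuples of linear queries that allows recovery of $W_\theta$ with probability at least $1-\varepsilon$. Put $T(\theta)=T_1$ for sensitive $\theta$ and $T(\theta)=T_2$ otherwise. Suppose that the marginals of $\mu_\theta$ and $\mu_1$ on any $T(\theta)$ servers are within $\varepsilon$ in total variation. If $\varepsilon$ is small enough, there is an exactly private, zero-error linear scheme whose query distributions are within $O(\varepsilon)$ of the $\mu_\theta$ and use no new query other than $\bot$. The implied constant depends only on $N$ and $K_2$.
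\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts 3 and 4]
The construction has cost $N(X+Y)/L_0=D^\star$. Lemma~\ref{lem:exact} turns it into an exact scheme of cost $D^\star+O(1/q)$. Letting the field grow and using part 2 proves part 3.

Suppose that $m^\star=1$. Then $X=Kx_1$, $\bar x=x_1$, and $x_p+y_p=(x_1+y_1)(\gamma/\beta)^{p-1}$. The binomial theorem gives $X+Y=\sigma_K(\bar x+\bar y)$. Hence \eqref{eq:L0} reads
\[
L_0=\frac{T_2X}{K}+\frac{N'(X+Y)}{\sigma_K}.
\]
Together with \eqref{eq:design}, this gives $D^\star=\Gamma_K=\underline D_K$.

Suppose that $m^\star=K$. Then $Y=\bar y=y_K$, and the numbers $x_p'=x_p+\beta y_p/T_1$ are geometric with ratio $\gamma/T_1$. With $\bar x'=\sum_p\binom{K-1}{p-1}x_p'$, we get
\[
X+Y=D_N^*(K,T_1)\,\bar x'+\frac{T_2}{T_1}Y,\qquad L_0=N\bar x'+\frac{T_2\gamma}{T_1}Y .
\]
Since $\gamma D_N^*(K,T_1)=N(1-t_1^K)$, eliminating $\bar x'$ gives $D^\star=D_N^*(K,T_1)+t_2t_1^{K-1}E=\underline D_1$.

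In both cases, parts 1 and 3 give $D^\star\le1/C\le1/C_\lin=D^\star$.
\end{proof}

\section{Conclusion}

We determined the two-level PIR capacity for two sensitive messages, and in two regimes for any number of sensitive messages. We also determined the linear capacity over a much wider range, which includes $T_1\ge2T_2$. Two questions remain open. First, when $1<m^\star<K_1$, we do not know whether nonlinear schemes can have cost below $D^\star$. For $(3,2:3,1:4)$, the remaining interval for the capacity is $[47/107,11/25]$. Second, Layout I attains $D^\star$ whenever \eqref{eq:star} holds, but for $K_1\ge3$ we do not know whether $D^\star$ is attainable when it fails.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
1. Choose a basis with the smallest sum of degrees. Its leading coefficient vectors are independent, since a dependence would let us lower one degree. Hence $\deg\sum_ia_ib_i=\max_i(\deg a_i+p_i)$ for polynomials $a_i$, which proves the claim.

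2. Let $\Nc$ be generated by the $b_i$ with $p_i\le\lambda$, and let $r$ be its rank. Let $\Nc'=\Nc\cap\Mc'$ have degrees $q_1,\ldots,q_{r'}$. The projection of $\Nc$ onto the given coordinates has rank $r-r'$. So $\Nc'$ is cut out of $\Nc$ by the vanishing of $r-r'$ of these coordinates. For large $d$,
\[
\sum_{i=1}^{r'}(d-q_i)=\dim\Nc'_{<d}\ge\sum_{p_i\le\lambda}(d-p_i)-(r-r')d .
\]
Thus $\sum_iq_i\le\sum_{p_i\le\lambda}p_i$. The modules $\Nc'$ and $\Mc'$ have the same vectors of degree at most $\lambda$. Hence the $p_i'\le\lambda$ occur among the $q_i$, with multiplicity.

3. Some $r\times r$ minor is a nonzero polynomial of degree at most $\sum_i\deg v_i$. It vanishes at each $s_k$ to an order at least equal to the drop in rank there.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exact}]
Condition each $\mu_\theta$ on the tuples that allow recovery of $W_\theta$. If $T_1=N$, instead replace every sensitive $\mu_\theta$ by $\mu_1$ conditioned on allowing recovery of all sensitive messages. These changes have size $O(\varepsilon)$.

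Let $P_n$ be the operator on signed measures that replaces the $n$-th query by $\bot$. These operators commute, and
\[
I=\sum_{\Sc\subseteq1:N}\Lambda_\Sc,\qquad \Lambda_\Sc=\prod_{n\in\Sc}(I-P_n)\prod_{n\notin\Sc}P_n .
\]
Put $\delta_\theta=\sum_{|\Sc|\le T(\theta)}\Lambda_\Sc(\mu_1-\mu_\theta)$. A term $\Lambda_\Sc(\mu_1-\mu_\theta)$ has zero marginal on $\Tc$ unless $\Sc\subseteq\Tc$. Therefore $\mu_\theta+\delta_\theta$ and $\mu_1$ have the same marginals on every set of $T(\theta)$ servers. Each retained term depends only on the marginal of $\mu_1-\mu_\theta$ on $\Sc$, so $\|\delta_\theta\|=O(\varepsilon)$.

If $T(\theta)<N$, every tuple in the support of $\delta_\theta$ contains $\bot$. If $T(\theta)=N$, then $\delta_\theta=0$. Let $\omega=\sum_\theta|\delta_\theta|$. The probability distributions $(\mu_\theta+\delta_\theta+\omega)/(1+\|\omega\|)$ satisfy both privacy constraints exactly. Every tuple in the support of the $\theta$-th one allows recovery of $W_\theta$.
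\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Since $D^\star\le1/C_\lin\le D_\NS$, it suffices to bound $D_\NS-D^\star$. Let $\pi_m=\Pr[\Bin(K,1-t_1)\le m]$. Then $1+\gamma X_m=t_1^{-K}\pi_m$, and so
\[
\frac N\gamma-D_m=\frac{t_1^K}{\pi_m}\Big(\frac N\gamma-E_m\Big),\qquad
\frac N\gamma-D_\NS=t_1^K\Big(\frac N\gamma-E\Big).
\]
Interpolating gives $D_\NS-D^\star\le\frac N\gamma t_1^K(1/\pi_{m^\star-1}-1)$. It remains to show that $\pi_{m^\star-1}\to1$.

Let $m=m^\star$ and $\kappa=T_1/\beta>1$. From $E_m\le E<N/N'$ we get $\beta Y_m<1+\gamma X_m$, and hence $L_m\le t_1^{-K}/\rho$. On the other hand,
\[
L_m=\sum_{p=0}^K\binom Kp\Big(\frac{\gamma}{T_1}\Big)^p\kappa^{(p-m)^+}\ge\kappa^{-m}\rho^{-K}.
\]
Thus $\kappa^m\ge\rho(t_1/\rho)^K$. The strict AM--GM inequality gives $t_1/\rho=t_1+(1-t_1)\kappa>\kappa^{1-t_1}$. So there is a fixed $\delta>0$ with $m^\star\ge(1-t_1+\delta)K$ for all large $K$. The law of large numbers completes the proof.
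\end{proof}

\end{document}
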